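# A Peierls proof of the crossing theorem for marked random connection models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faggionato and Hartarsky proved that the infinite cluster of a supercritical marked random connection model contains order $\ell^{d-1}$ disjoint crossings of a box of side $2\ell$, except with probability $e^{-c\ell^{d-1}}$. We give a short proof of their theorem in full generality. One inequality, proved with a single sprinkling, reduces the problem to counting contours in $\mathbb Z^2$. No exploration algorithm or dynamic renormalisation is needed. Percolation in slabs follows along the way.

## 1. Introduction

### The theorem

Let $d\ge2$, let $\nu$ be a probability measure on a Polish space $\mathbb M$ of marks, and let $\varphi:(\mathbb R^d\times\mathbb M)^2\to[0,1]$ be symmetric and measurable. The *random connection graph* on a set of marked points joins each pair $t,t'$ independently with probability $\varphi(t,t')$. Let $G_\rho$ be this graph on a Poisson process $\omega_\rho$ of intensity $\rho\,\mathrm{Leb}\otimes\nu$. Distances between marked points, and their membership of subsets of $\mathbb R^d$, refer to their positions.

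Fix $\lambda>0$ and assume the following.

* **(A1)** $\varphi$ is unchanged when both positions undergo the same translation, or the same signed permutation of the coordinates.
* **(A2)** $\varphi(t,t')=0$ when the distance between $t$ and $t'$ exceeds some constant.
* **(A3)** Almost surely $G_\lambda$ has exactly one infinite cluster.

A *crossing* of $\Lambda_\ell=[-\ell,\ell]^d$ is a self-avoiding path in the strip $\mathbb R\times[-\ell,\ell]^{d-1}$ with at least three vertices, the first in $\{x_1<-\ell\}$, the last in $\{x_1>\ell\}$, and all others in $\Lambda_\ell$. Let $N_\ell(\rho)$ be the maximal number of vertex-disjoint crossings that lie in infinite clusters of $G_\rho$.

**Theorem.** *Assume (A1)–(A3) and let $\rho>\lambda$.*

*(a) There are $c_1,c_2>0$ such that, for all large $\ell$,*
$$\mathbb P\big(N_\ell(\rho)\ge c_1\ell^{d-1}\big)\ge 1-\exp(-c_2\ell^{d-1}).$$

*(b) For some $w>0$, the slab $\mathbb R^2\times[-w,w]^{d-2}$ almost surely contains an unbounded path of $G_\rho$.*

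These are Theorems 2.4 and 2.6 of Faggionato and Hartarsky [FH]. They also assume uniqueness at every intensity above $\lambda$, in which case our $N_\ell(\rho)$ is exactly their number of crossings in the unique infinite cluster.

### Previous work

For Bernoulli percolation, (b) is the Grimmett–Marstrand theorem [GM]. Crossing estimates for particular continuum models are due to Tanemura [T] and Faggionato–Mimun [FM]. Special cases of (b) are due to Last–Penrose–Zuyev [LPZ] and Penrose [P].

The only proof I know in the present generality is that of [FH]. It is a dynamic renormalisation based on Duminil-Copin–Kozma–Tassion [DKT], with $400d$ sprinkling layers and up to $4d+26$ steered steps per block. The blocks are examined by an extension of Tanemura's exploration algorithm. The proof also uses the Liggett–Schonmann–Stacey theorem and subcritical sharpness for site percolation.

For Bernoulli percolation there are two recent routes to (b). Diskin, Easo, Radhakrishnan, Sudakov and Tassion [DERST] prove supercritical sharpness by an iterated cluster exploration, and then derive (b) by a block argument. Kozma and Nitzan [KN] run a dynamic renormalisation without sprinkling, using a connection inequality that was proved in 2026 (see [B]). None of these results is used here.

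### What is new

The contribution is the proof, whose idea is as follows. If a large cluster $C$ is finite, it is surrounded by a contour of $m$ large balls, each of which it approaches but misses. Fix these balls. An *independent* configuration of intensity $\lambda$ would join $C$ to one of them except with probability about $\delta^m$, with $\delta$ as small as we like, because the attempts take place in disjoint regions. Lemma 1 converts this into the bound $\delta^{m(\rho-\lambda)/\lambda}$ on the probability that the *actual* cluster approaches and misses them all. We can then sum over contours.

Lemma 1 is a continuum version of Hutchcroft's sprinkled cluster repulsion argument [H, §2], also used in [DERST, §2], combined with Jensen's inequality. In those papers the cluster avoids the infinite cluster, and the hard part is to show that it has many chances to meet it. The new point is to take as target a union of balls along a contour. The required estimate then factorises into local ones. A second simplification is to use Euclidean balls, for which one step replaces the steering procedure.

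Three other ideas are borrowed and proved below. The use of several separated starting points in Lemma 2 comes from [DKT, Lemma 2]. Its adaptation to marks, and the observation that poorly connected marks are subcritical, come from [FH]. The final thinning argument goes back to [ACCFR].

## 2. Conventions

Besides Menger's theorem, we use four textbook facts.

* **Thinning** [LP, Ch. 5]. Select each point $t$ of a Poisson process of intensity $\kappa$ independently with probability $p(t)$. The selected and unselected points form independent Poisson processes of intensities $p\kappa$ and $(1-p)\kappa$.
* **Mecke's formula** [LP, Thm 4.4]. For a Poisson process $\omega$ of intensity $\kappa$ and $f\ge0$, the expected sum of $f(t_1,\dots,t_n,\omega)$ over $n$-tuples of distinct points of $\omega$ is $\int\mathbb E f(t_1,\dots,t_n,\omega\cup\{t_1,\dots,t_n\})\,d\kappa^n$.
* **Harris–FKG.** Events preserved by adding vertices and edges to $G_\lambda$ are positively correlated, and so are their complements. This is Harris's inequality for the edges given the vertices, followed by [LP, Thm 20.4] for the vertices.
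* **Contours** [G, §1.4 and Prop. 11.2]. A finite connected set $V_0\subset\mathbb Z^2$ is surrounded by a dual circuit that crosses only edges from $V_0$ to its complement. At most $m3^m$ dual circuits of length $m$ surround the origin.

Distances are Euclidean, and $B(x,r)$ is the closed ball. After rescaling space, all edges have length at most $1$. Fix $\rho>\lambda$ and put $\alpha=(\rho-\lambda)/\lambda$.

For a Borel set $D\subset\mathbb R^d$ and a finite set $S$ of marked points, $G_\rho(D,S)$ denotes the random connection graph on $S$ together with the points of $\omega_\rho$ in $D$.

**Weak and strong marks.** Let $\theta(\sigma)$ be the probability that a point with mark $\sigma$, added to $G_\lambda$, lies in an infinite cluster. Since its degree is finite, this is the probability that it has a neighbour in the infinite cluster of $G_\lambda$.

By Mecke's formula, that cluster almost surely contains no mark with $\theta=0$. Deleting all points with such marks therefore preserves (A3) and the remaining values of $\theta$, and it only makes $G_\rho$ smaller. So we may assume that $\theta>0$ everywhere. The mass of $\nu$ may now be less than one, which is harmless.

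Call a mark, or a point carrying it, *strong* if $\theta\ge\theta_0$ and *weak* otherwise. We fix $\theta_0>0$ so small that strong marks exist and
$$\rho\,\nu(\theta<\theta_0)\,\mathrm{Leb}(B(0,1))\le\tfrac12. \tag{1}$$

## 3. A gluing inequality

Let $T\subset D\subset\mathbb R^d$ be Borel sets and let $S_0$ be a finite set of marked points in $D$. Let $C$ be the set of vertices connected to $S_0$ in $G_\rho(D,S_0)$, including $S_0$. For a finite set $S$ of marked points, put
$$q(S)=\mathbb P\big(G_\lambda(D,S)\text{ has no path from }S\text{ to }T\big).$$

**Lemma 1.** *For every $\beta>0$,*
$$\mathbb P\big(C\text{ is finite},\ C\text{ misses }T,\ q(C)\le\beta\big)\le\beta^{\alpha}.$$

*Proof.* Let $\mu=\mathrm{Leb}|_D\otimes\nu$ and $\eta=\rho-\lambda$. Write the Poisson process in $D$ as $\omega\cup\xi$, where $\omega$ and $\xi$ are independent with intensities $\lambda\mu$ and $\eta\mu$. Let $K$ be the set of vertices that lie in $T$ or are connected to $T$ in the graph induced on $\omega$. Define
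$$\psi_S(t)=1-\prod_{t'\in S}\big(1-\varphi(t,t')\big),\qquad \chi_K=\max(\psi_K,\mathbf 1_T),\qquad Z(S,K)=\int\psi_S\,\chi_K\,d\mu .$$
Thus $\psi_S(t)$ is the probability that $t$ has a neighbour in $S$, and $Z(S,K)$ is finite when $S$ is. Let $\mathcal E$ be the event that $C$ is finite and misses $T$. We estimate $\mathbb E[e^{\eta Z(C,K)};\mathcal E]$ in two ways.

*Revealing $K$ first.* Let $\xi'$ consist of the points of $\xi$ that lie in $T$ or have a neighbour in $K$. Let $H$ be the graph $G_\rho(D,S_0)$ with $\xi'$ deleted, and let $C'$ be the set of vertices connected to $S_0$ in $H$.

On $\mathcal E$, the set $C$ misses $K\cup\xi'$. Hence, on $\mathcal E$, the set $C'=C$ is finite, is disjoint from $K$, and has no edge to $\xi'$.

Condition on $\omega$ and $H$, which determine $K$ and $C'$. By thinning, $\xi'$ is then Poisson with intensity $\eta\chi_K\mu$. Its edges to vertices outside $K$ have not been used, so they are independent with their original probabilities. If $C'$ is finite and disjoint from $K$, the conditional probability that it has no edge to $\xi'$ is therefore $e^{-\eta Z(C',K)}$. It follows that
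$$\mathbb E\big[e^{\eta Z(C,K)};\mathcal E\big]\le1. \tag{2}$$

*Revealing $C$ first.* For finite $S$, let $\omega^S$ be a Poisson process of intensity $\lambda(1-\psi_S)\mu$, and define $K^S$ from $\omega^S$ as $K$ was defined from $\omega$. We claim that
$$\text{on }\mathcal E,\text{ given }C=S,\text{ the set }K\text{ has the law of }K^S. \tag{3}$$

This is the usual Markov property of clusters. To check it, note that $C=S$ means that every point of $S$ is connected to $S_0$ within $S$, and that no other point has a neighbour in $S$. Let $\pi(S)$ be the probability of the first condition in the random connection graph on $S$. Writing $S=S_0\cup\{t_1,\dots,t_n\}$, Mecke's formula and thinning give, for every measurable $f\ge0$,
$$\mathbb E[f(C,K);\mathcal E]=\sum_{n\ge0}\frac{\rho^n}{n!}\int \mathbf 1_{\{S\text{ misses }T\}}\,\pi(S)\,e^{-\rho\int\psi_Sd\mu}\;\mathbb E f(S,K^S)\;\mu^n(dt_1,\dots,dt_n).$$
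This proves (3).

Now fix a finite $S$ that misses $T$, and consider $G_\lambda(D,S)$. The Poisson points with no neighbour in $S$ form a copy of $\omega^S$. The Poisson neighbours of $S$ form an independent process of intensity $\lambda\psi_S\mu$. Looking at a shortest path, we see that $S$ is connected to $T$ exactly when one of these neighbours lies in $T$ or is adjacent to $K^S$. Hence
$$q(S)=\mathbb E\,e^{-\lambda Z(S,K^S)}.$$
Jensen's inequality for the convex function $y\mapsto y^{-\alpha}$ gives $q(S)^{-\alpha}\le\mathbb E\,e^{\eta Z(S,K^S)}$. By (3) and (2),
$$\mathbb E\big[q(C)^{-\alpha};\mathcal E\big]\le1 .$$
Markov's inequality completes the proof. ∎

## 4. One step into a ball

Given positive integers $J$ and $h$, set
$$s=2Jh,\qquad R=6d^2s .$$
A *seed for* $z\in\mathbb R^d$ is a set of $J$ strong points in $B(z,R+2s)\setminus B(z,R)$ at mutual distances greater than $h$.

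**Lemma 2.** *For every $\delta\in(0,1)$ there is $J$ such that, for all large $h$, every $z$ and every seed $S$ for $z$,*
$$\mathbb P\big(G_\lambda(B(z,2R),S)\text{ has no path from }S\text{ to }B(z,R)\big)\le\delta .$$

*Proof.* Choose $J$ with $(1-\theta_0)^J\le\delta/2$. We will choose radii $1\le k<L$ that do not depend on $h$, and then take any $h>2L+2$. Put $r=R/d$, so that $r>L$.

Work in $G_\lambda(\mathbb R^d,S)\supset G_\lambda$. For $t\in S$ with position $x$, let $u=(z-x)/|z-x|$ and define three events.

* $F_t$: $G_\lambda$ has a path inside $B(x,r+1)$ from $B(x,k)$ to a position $y$ with $|y-x|>r$ and $\langle y-x,u\rangle\ge|y-x|/d$.
* $U_t$: in $G_\lambda$, any two vertices in $B(x,k)$ that are connected to the outside of $B(x,L)$ are connected to each other inside $B(x,L)$.
* $E_t$: in the graph induced on $\omega_\lambda\cup\{t\}$, the point $t$ is connected to the outside of $B(x,L)$.

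*Probability of $F_t$.* Every unit vector has a coordinate of modulus at least $d^{-1/2}$. So for every unit vector $v$ there is a signed permutation $g$ with $\langle v,gu\rangle\ge1/d$: align the largest coordinates and match all signs.

Consider the $2^dd!$ versions of $F_t$ in which $u$ is replaced by $gu$. They are increasing, and by (A1) they have the same probability. If the infinite cluster meets $B(x,k)$, one of them occurs, since we can follow an infinite path until it first leaves $B(x,r)$. By Harris–FKG,
$$\mathbb P(F_t^c)^{2^dd!}\le\mathbb P\big(\text{the infinite cluster of }G_\lambda\text{ misses }B(0,k)\big).$$
We can thus fix $k$ so that $\mathbb P(F_t^c)\le\delta/(4J)$, for all $u$ and all $r>k$.

*Probability of $U_t$.* The ball $B(x,k)$ contains finitely many vertices, and the infinite cluster is unique. Hence almost surely $U_t$ holds for all large $L$. Fix $L>k$ so that $\mathbb P(U_t^c)\le\delta/(4J)$.

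*Probability of $E_t$.* Since $t$ is strong, $\mathbb P(E_t)\ge\theta_0$. The events $E_t$ are independent, because they are determined inside the disjoint balls $B(x,L+1)$. So the probability that none occurs is at most $\delta/2$.

Altogether, with probability at least $1-\delta$, some $t\in S$ satisfies $E_t\cap U_t\cap F_t$. The second vertex of the path in $E_t$ lies in $B(x,k)$, so $U_t$ joins it to the path in $F_t$. Thus $t$ is connected to the endpoint $y$ inside $B(x,r+1)\subset B(z,2R)$.

It remains to check that $y\in B(z,R)$. With $v=(y-x)/|y-x|$ we have
$$|rv-Ru|^2\le r^2+R^2-2rR/d=R^2(1-d^{-2}),$$
so $|rv-Ru|\le R-R/(2d^2)=R-3s$. Therefore
$$|y-z|\le|y-x-rv|+|rv-Ru|+|x+Ru-z|\le 1+(R-3s)+2s\le R.\qquad∎$$

## 5. The Peierls estimate

A *chain* is a finite sequence of distinct marked points with consecutive distances at most $1$. Its points need not be joined by edges.

Let $D$ be a Borel set, and let $S_0$ be a deterministic chain of strong points in $D$ with diameter greater than $2s$. As before, $C$ is the set of vertices connected to $S_0$ in $G_\rho(D,S_0)$. Call $z\in\mathbb R^d$ a *near miss* if
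$$R<\operatorname{dist}(z,C)\le R+s .$$

**Lemma 3.** *For every $\varepsilon>0$ one can choose $J$ and $h$ so that the following holds for all such $D$ and $S_0$. If $m\ge1$ and $B(z_1,2R),\dots,B(z_m,2R)$ are disjoint balls contained in $D$, then*
$$\mathbb P(C\text{ is finite and }z_1,\dots,z_m\text{ are near misses})\le\varepsilon^m .$$

*Proof.* Choose $\delta\in(0,1)$ with $2\delta^{1/2}+\delta^{\alpha/2}\le\varepsilon$, and take $J$ from Lemma 2. Let $W_i$ be the event that $B(z_i,2R)$ contains a chain of $h$ weak points of $\omega_\rho$. These events are independent. By Mecke's formula and (1),
$$\mathbb P(W_i)\le(2R)^d\,2^{-h}.$$
Since $R$ is linear in $h$, we can fix $h$ so large that this is at most $\delta$ and Lemma 2 applies.

We claim that if $z_i$ is a near miss and $W_i$ fails, then $C$ contains a seed for $z_i$. Take a point of $C$ at a position $x\in B(z_i,R+s)$. It is connected to the chain $S_0$, whose diameter exceeds $2s$. So $C$ contains a chain from $x$ to the outside of $B(x,s)$. This chain crosses each of the shells
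$$\{y:(2j-1)h<|y-x|\le2jh\},\qquad j=1,\dots,J,$$
and so has $h$ consecutive points in each of them. These points cannot all be weak, since the points of $S_0$ are strong and $W_i$ fails. Pick a strong point of $C$ in each shell. The chosen points are more than $h$ apart and lie in $B(z_i,R+2s)$. They lie outside $B(z_i,R)$ because all of $C$ does. This proves the claim.

The probability that at least $m/2$ of the events $W_i$ occur is at most $2^m\delta^{m/2}$. Suppose instead that fewer occur, that $C$ is finite, and that every $z_i$ is a near miss. Then $C$ misses
$$T=\bigcup_{i=1}^m B(z_i,R)$$
and contains seeds for at least $m/2$ of the $z_i$.

Any deterministic finite set $S$ containing such seeds $S_i$ satisfies $q(S)\le\delta^{m/2}$. Indeed, the subgraphs $G_\lambda(B(z_i,2R),S_i)$ of $G_\lambda(D,S)$ are independent, and Lemma 2 applies to each. So in this case $q(C)\le\delta^{m/2}$, and by Lemma 1 the case has probability at most $\delta^{\alpha m/2}$.

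The total is at most $(2\delta^{1/2})^m+(\delta^{\alpha/2})^m\le\varepsilon^m$. ∎

## 6. Proof of the theorem

### Step 1. An infinite path in a wedge

Let $f_\pm=\frac s5(4e_1\pm e_2)$, so that $|f_\pm|\le s$. Fold $\mathbb Z^2$ into a narrow planar wedge by the map
$$z(a,b)=-2\ell e_1+|a|f_++|b|f_- .$$
Neighbouring sites have images at distance at most $s$. The map is at most four-to-one, and $R/s=6d^2$. So there is a constant $\Delta$, depending only on $d$, such that any ball of radius $4R$ contains the images of at most $\Delta$ sites.

Apply Lemma 3 with $\varepsilon=12^{-4\Delta}$. This fixes $s$ and $R$, independently of $\ell$. Let $\ell\ge12R$, and put
$$n=\Big\lfloor\frac{\ell}{2s}\Big\rfloor,\qquad D=\bigcup_{v\in\mathbb Z^2}B(z(v),2R).$$
Let $S_0$ consist of the points $-2\ell e_1+jf_+/s$ for $j=0,1,\dots,ns$, each with a strong mark. It is a chain in $D\cap\{x_1\le-3\ell/2\}$ with diameter greater than $2s$.

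The set
$$V=\{v\in\mathbb Z^2:\operatorname{dist}(z(v),C)\le R\}$$
contains $(0,0),\dots,(n,0)$. If $C$ is finite, so is $V$. The component of the origin in $V$ is then surrounded by a dual circuit of some length $m>n$, and each edge crossed by this circuit has its inner endpoint in $V$ and its outer endpoint outside $V$. The image of every outer endpoint is therefore a near miss.

A fixed circuit of length $m$ has at least $m/4$ distinct outer endpoints. Among them we can greedily choose at least $m/(4\Delta)$ whose images are more than $4R$ apart. This choice depends only on the circuit. By Lemma 3 and a union bound,
$$\mathbb P(C\text{ is finite})\le\sum_{m>n}m\,3^m\,12^{-m}\le2^{-n}.$$

If $C$ is infinite, local finiteness gives an infinite self-avoiding path starting in $S_0$. After its last visit to $S_0$ it is a path of $G_\rho$. Hence
$$\mathbb P\big(G_\rho\text{ has an infinite self-avoiding path in }D\text{ starting in }\{x_1<-\ell\}\big)\ge1-2^{-n}. \tag{4}$$
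Since $D\subset\mathbb R^2\times[-2R,2R]^{d-2}$, letting $\ell\to\infty$ proves part (b).

### Step 2. One crossing

Every $x\in D$ with $x_1\le\ell+1$ satisfies
$$x_1\ge-2\ell-2R,\qquad |x_2|\le\tfrac34\ell+3R\le\ell,\qquad |x_i|\le2R\le\ell/2\quad(i\ge3).$$
So this part of $D$ is bounded and lies in the strip. A path as in (4) must therefore reach $\{x_1>\ell\}$. Take its first vertex there, and the last earlier vertex in $\{x_1<-\ell\}$. The piece between them is a crossing of $\Lambda_\ell$, and it lies in an infinite cluster.

The same holds for each translate $D+(0,0,y)$ with $y\in5R\,\mathbb Z^{d-2}\cap[-\ell/2,\ell/2]^{d-2}$. (For $d=2$ we use only $D$.) There are at least $(\ell/(10R))^{d-2}$ translates. They are disjoint, so the corresponding events (4) are independent. Thus, for every $\rho>\lambda$, there is $c=c(\rho)>0$ such that for all large $\ell$,
$$\mathbb P(N_\ell(\rho)=0)\le2^{-n(\ell/(10R))^{d-2}}\le e^{-c\ell^{d-1}}. \tag{5}$$

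### Step 3. Many crossings

Fix $\rho'\in(\lambda,\rho)$. Obtain $G_{\rho'}$ from $G_\rho$ by deleting each vertex independently with probability $p=1-\rho'/\rho$.

Condition on $G_\rho$. Apply Menger's theorem to the finite graph induced on those vertices of infinite clusters that lie in $[-\ell-1,\ell+1]\times[-\ell,\ell]^{d-1}$. It gives a set of $N_\ell(\rho)$ vertices that meets every crossing lying in an infinite cluster. If all these vertices are deleted, then $N_\ell(\rho')=0$. By (5) at intensity $\rho'$, with $c=c(\rho')$,
$$\mathbb E\,p^{N_\ell(\rho)}\le\mathbb P(N_\ell(\rho')=0)\le e^{-c\ell^{d-1}} .$$
Take $c_1=c/(2\log(1/p))$. Markov's inequality gives
$$\mathbb P\big(N_\ell(\rho)<c_1\ell^{d-1}\big)\le p^{-c_1\ell^{d-1}}e^{-c\ell^{d-1}}=e^{-c\ell^{d-1}/2}.$$
This proves part (a), with $c_2=c/2$. ∎
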